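\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\J}{\mathcal J}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Total curvature and the zero-mass conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the zero-mass conjecture of Guedj--Rashkovskii, and Demailly's stronger conjecture on residual Monge--Amp\`ere masses, for isolated singularities of finite total curvature. Both estimates have optimal constants. We then show that the hypothesis is automatic for smooth solutions of the homogeneous Monge--Amp\`ere equation with strictly pseudoconvex level sets. With no assumption on its behavior at the pole, such a solution is comparable to $\log|z|$, and its multiplier ideals are computed along its Monge--Amp\`ere leaves. On an abstract complex manifold, the end on which such a solution tends to $-\infty$ is a puncture.
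\end{abstract}

\section{Introduction}

Let $n\ge2$, and let $u$ be a plurisubharmonic germ at $0\in\C^n$ with an isolated singularity: $u(0)=-\infty$ and $u$ is locally bounded elsewhere. Write $\nu(u)$ for its Lelong number and $\tau(u)=(dd^cu)^n(\{0\})$ for its residual mass. For real $k>0$, choose generators $f_1,\dots,f_p$ of the multiplier ideal
\[
 \J(ku)=\{f\in\mathcal O_0:|f|^2e^{-2ku}\text{ is integrable near }0\},
\]
and put $u_k=\frac1{2k}\log\sum|f_j|^2$. Up to a bounded term, this is Demailly's approximant. The zero-mass conjecture of Guedj--Rashkovskii and the stronger conjecture of Demailly \cite[Questions~7 and~8]{DGZ} predicted, respectively, that
\[
 \nu(u)=0\ \Longrightarrow\ \tau(u)=0,
 \qquad\text{and}\qquad
 \lim_{k\to\infty}\tau(u_k)=\tau(u).
\]
The second was disproved by C.~Li \cite{Li21}, and the first by L.~Li and Xia \cite{LX}. Hiep \cite{Hiep} has since split off the part of zero Lelong number from an arbitrary singularity of finite mass.

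The remaining question is what makes the mass of a singularity algebraic. Demailly's conjecture holds when $e^u$ is H\"older continuous \cite{BFJ,Ras}. The zero-mass conjecture holds for finite {\L}ojasiewicz exponent, under circle symmetry or a directional Lipschitz condition (L.~Li; He, Li and Xu), and for finite log truncated threshold (Deng, Li, Liu, Wang and Zhou); see the introduction of \cite{LX} for references. These results assume a symmetry, or some control of $u$ at the pole. We give a criterion in terms of curvature, and we show that for nondegenerate solutions of the Monge--Amp\`ere equation it follows from the equation itself.

Call $u$ \emph{admissible} if it is smooth off $0$ and $\omega=dd^ce^{2u}$ is a K\"ahler form there. By Richberg's theorem, every isolated singularity with $e^u$ continuous is admissible after a bounded change. Let $\Ric=-\frac12dd^c\log(\omega^n/dV)$ be the Ricci form of $\omega$. For regular values $t\ll0$, set
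\[
 K(t)=\int_{\{u=t\}}(\Ric+n\,dd^cu)\wedge d^cu\wedge(dd^cu)^{n-2}.
\]
Fix $t_0\ll0$. By Stokes' theorem, $K(t)$ differs by a bounded term from $-\int_{\{t<u<t_0\}}\Ric\wedge(dd^cu)^{n-1}$. We define the \emph{total curvature} of $u$ by
\[
 \kappa(u)=\limsup_{t\to-\infty}\frac1{|t|}\int_t^{t_0}K(s)\,ds.
\]
It depends neither on $t_0$ nor on the coordinates. For example, $\kappa(\log|z|)=n$.

\begin{theorem}\label{thm:curv}
Let $u$ be admissible, with $\kappa(u)<+\infty$. Then
\[
 \tau(u)\le\kappa(u)\,\nu(u),
 \qquad
 0\le\tau(u)-\tau(u_k)\le\frac{n\,\kappa(u)}{k}\quad\text{for all }k>0.
\]
The constants $1$ and $n$ are optimal.
\end{theorem}

\begin{corollary}\label{cor:ricci}
Let $u$ be admissible. Suppose that $\Ric\ge-dd^c\varphi$ off $0$ for some plurisubharmonic germ $\varphi$ at $0$. Then both conjectures hold for $u$. In particular, they hold if the Ricci curvature of $dd^ce^{2u}$ is bounded below.
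\end{corollary}

Thus every admissible representative of the singularity of Li and Xia has infinite total curvature. In general, finite total curvature accounts exactly for the mass seen by multiplier ideals.

\begin{corollary}\label{cor:char}
For every isolated singularity $u$,
\[
 \lim_{k\to\infty}\tau(u_k)
 =\sup\{\tau(v):v\text{ admissible},\ \kappa(v)<+\infty,\ v\ge u-O(1)\},
\]
with $\sup\varnothing=0$.
\end{corollary}

The function of Li and Xia is a continuous solution of $(dd^cu)^n=\delta_0$. We show next that such behavior is impossible for smooth nondegenerate solutions. A \emph{regular solution} on a connected complex $n$-manifold $M$ is a proper smooth plurisubharmonic function $u\colon M\to(-\infty,0)$ such that
\[
 (dd^cu)^n=0,\qquad du\wedge d^cu\wedge(dd^cu)^{n-1}>0.
\]
Green functions of smooth strongly convex domains are examples \cite{Lem}. In the uniformization theory of Stoll and Burns \cite{Sto,Bur}, the behavior of $u$ where it tends to $-\infty$ is prescribed. Here nothing is prescribed.

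The kernel of $dd^cu$ contains a unique vector field $X$ with $du(X)=1$ and $d^cu(X)=0$. The field $R=JX$ is the Reeb field of the contact form $2\pi d^cu$ on each level set. Let $\Phi_{a+ib}$ be the time-$a$ flow of $X$ composed with the time-$b$ flow of $R$. Put
\[
 S=\{u=-1\},\qquad \mu=d^cu\wedge(dd^cu)^{n-1}|_S.
\]
Suppose that $M\subset\C^n$. For $x\in S$, take a basis $e_1,\dots,e_{n-1}$ of the complex tangent space of $S$ at $x$ which is unitary for the Levi form. Let $\theta(b)$ be a continuous argument of $\det(R,d\Phi_{ib}e_1,\dots,d\Phi_{ib}e_{n-1})$. The \emph{rotation number} of $x$ is $\rho(x)=\lim_{b\to+\infty}\theta(b)/b$, if this limit exists. Up to normalization, $\int_S\rho\,d\mu$ is the Ruelle invariant of the Reeb flow \cite{Rue}. For $f\in\mathcal O_0$, set
\[
 v_x(f)=\sup\{\sigma\ge0:f(\Phi_a(x))=O(e^{\sigma a})\text{ as }a\to-\infty\}.
\]

\begin{theorem}\label{thm:reg}
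Let $\Omega\subset\C^n$ be a bounded domain containing $0$. Let $u$ be a regular solution on $\Omega\setminus\{0\}$ which tends to $-\infty$ at $0$.
\begin{enumerate}
\item[(i)] The rotation number exists at every point of $S$, does not depend on the basis, and is continuous. Moreover, $\kappa(u)=\int_S\rho\,d\mu<+\infty$. Hence both conjectures hold for $u$.
\item[(ii)] For every $A>\max\rho$, the function $e^{Au}$ is locally Lipschitz on $\Omega$, and there is a constant $C$ such that
\[
 C\log|z|-C\le u\le A^{-1}\log|z|+C\quad\text{near }0.
\]
\item[(iii)] For every $c>0$,
\[
 \J(cu)=\Bigl\{f\in\mathcal O_0:\inf_{x\in S}\bigl(v_x(f)+\rho(x)\bigr)>c\Bigr\}.
\]
In particular, the log canonical threshold of $u$ equals $\min\rho$.
\end{enumerate}
\end{theorem}

Part (iii) is an analogue of Howald's formula \cite{How}, with no torus action. Part (i) bounds the Lelong number from below by the contact geometry of a single level set. Even the presence of an isolated pole turns out to be automatic.

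\begin{theorem}\label{thm:end}
If $M$ carries a regular solution $u$, then $M$ is the complement of one point $p$ in a normal Stein space, and $u\to-\infty$ at $p$. The derivative of the Reeb flow grows at most linearly in time. In particular, this flow has zero topological entropy.
\end{theorem}

We do not prove that a singularity satisfying Demailly's conjecture has a representative of finite total curvature. Our converse, Corollary~\ref{cor:char}, holds only after approximation. We also do not recover the results under circle symmetry, and we prove the estimates of Theorem~\ref{thm:reg} only when $p$ is a smooth point.

The proof of Theorem~\ref{thm:curv} uses $\kappa(u)$ to bound the growth of the entropy of the swept-out Monge--Amp\`ere measures. This is a local version of C.~Li's proof that geodesic rays of finite Mabuchi slope are maximal \cite{Li22}. The hypothesis of Corollary~\ref{cor:ricci} is modeled on Demailly's characterization of affine varieties \cite{Dem85}.

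For a regular solution, the leaves of the Monge--Amp\`ere foliation are parametrized by a half-plane. Along each of them, the inverse of the Levi form is a positive harmonic matrix. This structure appears in Lempert--Sz\H{o}ke \cite{LS} and is closely related to the curvature computation of Burns \cite{Bur}. Berndtsson \cite{Ber} used the latter to bound the second derivative of the Mabuchi energy along smooth geodesics; together with \cite{Li22}, his bound gives a counterpart of the finiteness in Theorem~\ref{thm:reg}(i) for smooth rays. We need pointwise estimates. Harnack's inequality limits the growth of the Reeb flow, and the Phragm\'en--Lindel\"of principle carries this bound to the whole half-plane. The Jacobian of the flow is then a zero-free holomorphic function of polynomial growth, so it decays at most exponentially. The rate of decay is the rotation number. A relation between Reeb indices and discrepancies was found earlier by McLean \cite{McL}.

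Section~\ref{sec:pre} contains the background. Theorem~\ref{thm:curv} and its corollaries are proved in Section~\ref{sec:curv}, apart from optimality. Section~\ref{sec:reg} treats regular solutions and ends with the examples showing optimality.

\section{Preliminaries}\label{sec:pre}

Our normalization is $d^c=(\partial-\bar\partial)/(2\pi i)$, so that $(dd^c\log|z|)^n=\delta_0$. Lebesgue measure is denoted by $dV$, and we write $T=dd^cu$. For a plurisubharmonic germ $\psi$, put
\[
 \tau(\psi,u)=\bigl(dd^c\psi\wedge T^{n-1}\bigr)(\{0\}).
\]
We use the following known results.

\begin{proposition}\label{prop:facts}
Let $u$ have an isolated singularity.
\begin{enumerate}
\item[(a)] For every plurisubharmonic germ $\psi$, the measure $dd^c\psi\wedge T^{n-1}$ has finite mass near $0$. If $\psi\ge u-O(1)$, then $\tau(\psi)\le\tau(u)$ \cite[Chapter~III, \S\S4 and~7]{Dem}.
\item[(b)] If $\psi$ is locally bounded off $0$, then $\tau(\psi,u)\le\tau(\psi)^{1/n}\tau(u)^{1-1/n}$ \cite[Lemma~4.4]{ACCP}.
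\item[(c)] If $c>0$ and $c\,\nu(u)<1$, then $e^{-2cu}$ is integrable near $0$ \cite{Sko}.
\item[(d)] The ideal $\J(ku)$ contains a power of the maximal ideal, by Nadel's coherence theorem, and $u_k\ge u-O(1)$ \cite{Dem92}.
\item[(e)] If $f\in\J(cu)$, then $f\in\J(c'u)$ for some $c'>c$ \cite{GZ}.
\end{enumerate}
\end{proposition}

Let $u$ be admissible near a closed ball $\overline B$ centered at $0$, and fix a regular value $t_0<\min(0,\min_{\partial B}u)$. For regular $t\le t_0$, let $S_t=\{u=t\}\cap B$, and let $\mu_t$ be the positive measure $d^cu\wedge T^{n-1}|_{S_t}$. Its mass is $|\mu_t|=\int_{\{u<t\}}T^n\ge\tau(u)$.

\begin{lemma}
If $\phi$ is smooth on $B\setminus\{0\}$ and $t<t_0$ is a regular value, then
\begin{equation}\label{eq:jensen}
 \mu_{t_0}(\phi)-\mu_t(\phi)
 =\int_t^{t_0}ds\int_{S_s}d^c\phi\wedge T^{n-1}+\int_{\{t<u<t_0\}}\phi\,T^n.
\end{equation}
\end{lemma}

\begin{proof}
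Apply Stokes' theorem to $\phi\,d^cu\wedge T^{n-1}$. Then use the identity $d\phi\wedge d^cu\wedge T^{n-1}=du\wedge d^c\phi\wedge T^{n-1}$, and integrate over the level sets of $u$.
\end{proof}

\begin{lemma}\label{lem:PL}
Let $g$ be holomorphic near $\{\Re\zeta\le a_1\}$, with $|g|\le C_1$ on this half-plane. Put
\[
 v(g)=\sup\{\sigma\ge0:g(a)=O(e^{\sigma a})\text{ as }a\to-\infty\},
\]
and let $\sigma\ge0$.
\begin{enumerate}
\item[(a)] We have $v(g)\ge\sigma$ if and only if $|g(a)|\le C_1e^{\sigma(a-a_1)}$ for all real $a\le a_1$.
\item[(b)] If $\int_{-\infty}^{a_1}|g(a)|^2e^{-2\sigma a}\,da<\infty$, then $v(g)\ge\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $0\le\sigma'<v(g)$. The function $e^{-\sigma'(\zeta-a_1)}g(\zeta)$ has exponential type, and it is bounded on the boundary line and on the real ray. The Phragm\'en--Lindel\"of principle in the two quadrants shows that it is bounded. It is therefore bounded by $C_1$. Letting $\sigma'$ increase gives one implication, and the other is clear.

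For (b), Cauchy's estimates bound each derivative of $g$ on $(-\infty,a_1-1]$. On $I=[a-1,a]$, the interpolation inequality
\[
 \|g\|_{L^\infty(I)}\le C_N\|g\|_{L^2(I)}^{1-1/(2N)}\|g\|_{H^N(I)}^{1/(2N)}
\]
then gives $v(g)\ge\sigma(1-1/(2N))$ for every $N$.
\end{proof}

\section{Finite total curvature}\label{sec:curv}

\subsection{The basic inequality}

Let $u$ be admissible. Define a smooth function $\lambda$ off $0$ by
\begin{equation}\label{eq:lambda}
 e^{-2\lambda}dV=(2e^{2u})^{-n}\omega^n=T^n+2n\,du\wedge d^cu\wedge T^{n-1}.
\end{equation}
Then $dd^c\lambda=\Ric+nT$. Stokes' theorem on the closed manifold $S_t$ gives $K(t)=\int_{S_t}d^c\lambda\wedge T^{n-1}$. Hence \eqref{eq:jensen} becomes
\begin{equation}\label{eq:entropy}
 \int_t^{t_0}K(s)\,ds=\mu_{t_0}(\lambda)-\mu_t(\lambda)-\int_{\{t<u<t_0\}}\lambda\,T^n.
\end{equation}

\begin{proposition}\label{prop:basic}
Let $c>0$, and let $\psi$ be a plurisubharmonic germ which is smooth off $0$. If $e^{2\psi-2cu}$ is integrable near $0$, then
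\[
 c\,\tau(u)\le\tau(\psi,u)+\kappa(u).
\]
\end{proposition}

\begin{proof}
Shrink $B$ so that $\psi\le0$ on $B$, after subtracting a constant, and $e^{2\psi-2cu}$ is integrable on $B$. By \eqref{eq:lambda},
\[
 \int_{\{t<u<t_0\}}\lambda\,T^n\le\int_B\max(\lambda,0)\,e^{-2\lambda}dV\le\operatorname{vol}(B).
\]
So \eqref{eq:entropy} gives
\begin{equation}\label{eq:lowlambda}
 \mu_t(\lambda)\ge-\int_t^{t_0}K(s)\,ds-C.
\end{equation}
Next, put
\[
 q(s)=\int_{S_s}d^c\psi\wedge T^{n-1}=\int_{\{u<s\}}dd^c\psi\wedge T^{n-1}.
\]
This decreases to $\tau(\psi,u)$ as $s\to-\infty$. Since $\psi\le0$, formula \eqref{eq:jensen} gives
\begin{equation}\label{eq:lowpsi}
 \mu_t(\psi)\ge-\int_t^{t_0}q(s)\,ds-C.
\end{equation}
Finally, \eqref{eq:lambda} implies
\[
 \int_{-\infty}^{t_0}\mu_t\bigl(e^{2(\psi-cu+\lambda)}\bigr)\,dt
 \le\frac1{2n}\int_Be^{2\psi-2cu}\,dV<\infty.
\]
There are therefore regular values $t_j\to-\infty$ at which the integrand on the left is at most $1$. As $y\le e^{2y}$ for real $y$, we get
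\[
 \mu_{t_j}(\psi)+c\,|t_j|\,|\mu_{t_j}|+\mu_{t_j}(\lambda)\le1.
\]
Insert \eqref{eq:lowlambda}, \eqref{eq:lowpsi} and $|\mu_{t_j}|\ge\tau(u)$, divide by $|t_j|$, and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:curv}]
Take $\psi=0$. By Proposition~\ref{prop:facts}(c), we have $c\,\tau(u)\le\kappa(u)$ whenever $c>0$ and $c\,\nu(u)<1$. This proves the first inequality, including the case $\nu(u)=0$.

Now take $\psi=ku_k$ and $c=k$. Propositions~\ref{prop:basic} and~\ref{prop:facts}(b), followed by the inequality of arithmetic and geometric means, give
\[
 \tau(u)-\frac{\kappa(u)}k
 \le\tau(u_k)^{1/n}\tau(u)^{1-1/n}
 \le\frac1n\tau(u_k)+\frac{n-1}n\tau(u).
\]
Thus $\tau(u)-\tau(u_k)\le n\kappa(u)/k$. The lower bound follows from Proposition~\ref{prop:facts}(a) and~(d).
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:ricci}]
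By Stokes' theorem,
\[
 K(t)=K(t_0)-\int_{\{t<u<t_0\}}(\Ric+nT)\wedge T^{n-1}
 \le K(t_0)+\int_{\{u<t_0\}}dd^c\varphi\wedge T^{n-1}.
\]
The last integral is finite by Proposition~\ref{prop:facts}(a), so Theorem~\ref{thm:curv} applies. If $\Ric\ge-C\omega$, take $\varphi=Ce^{2u}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Let $v$ be a competitor in the supremum. Then $\J(ku)\subset\J(kv)$, so $\tau(u_k)\ge\tau(v_k)$. By Theorem~\ref{thm:curv}, $\liminf_k\tau(u_k)\ge\tau(v)$.

It remains to show that each $\tau(u_k)$ is at most the supremum. We may assume that $\J(ku)$ is a proper ideal, since otherwise $\tau(u_k)=0$. Choose $N\ge1$ such that it contains the $N$-th power of the maximal ideal, and put
\[
 g=\sum|f_j|^2+|z|^{2N},\qquad v=\frac1{2k}\log g.
\]
Then $v=u_k+O(1)\ge u-O(1)$, and $\tau(v)=\tau(u_k)$. Both $dd^cg$ and $dd^ce^{2v}$ are combinations, with positive coefficients, of the semipositive forms $dd^cv$ and $dv\wedge d^cv$. The first is positive off $0$, so $v$ is admissible.

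The first and second derivatives of $v$ are $O(g^{-2})$. Hence the function $\lambda$ attached to $v$ by \eqref{eq:lambda} satisfies $-\lambda\le C(1+|v|)$. The right side of \eqref{eq:entropy} is then at most $C'(1+|t|)$, and $\kappa(v)<+\infty$.
\end{proof}

\section{Regular solutions}\label{sec:reg}

\subsection{The flow along the leaves}

Let $u$ be a regular solution on $M$, and put $m=n-1$. The form $T$ has rank $m$. Its kernel is the complex line spanned by $X$, and it is positive on the complementary bundle $\xi=\ker du\cap\ker d^cu$. We have $du(R)=0$ and $d^cu(R)=1/(2\pi)$.

By Cartan's formula, both $X$ and $R$ preserve $du$, $d^cu$ and $T$. The contraction of $[X,R]$ with each of these forms therefore vanishes, so $[X,R]=0$. Since $u$ is proper, $\Phi_\zeta(x)$ is defined for $x\in S$ and $\zeta$ in the half-plane $H=\{\Re\zeta<1\}$, and
\[
 u(\Phi_\zeta(x))=\Re\zeta-1.
\]
It is holomorphic in $\zeta$, because $R=JX$. The map $(a,x)\mapsto\Phi_a(x)$ is a diffeomorphism from $(-\infty,1)\times S$ onto $M$, and it pulls $du\wedge d^cu\wedge T^m$ back to $da\wedge\mu$. In particular, $S$ is connected.

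For $x\in S$ and a real basis-free choice of a unitary frame $e_1,\dots,e_m$ of $\xi_x$, we have $T(e_j,e_k)=0$ and $T(e_j,Je_k)=\delta_{jk}$. Put
\[
 E_j(\zeta)=d\Phi_\zeta(x)e_j,\qquad G_{jk}(\zeta)=T\bigl(E_j(\zeta),JE_k(\zeta)\bigr).
\]
The $E_j$ depend holomorphically on $\zeta$. They span a Lagrangian subspace of $\xi$, so they form a complex basis of $\xi$. The matrix $G$ is real, symmetric and positive definite, and $G(0)=I$. From now on, all constants are uniform in $x$ and in the frame.

\begin{lemma}\label{lem:harnack}
For $\zeta\in H$,
\[
 \frac{1-\Re\zeta}{(1+|\zeta|)^2}\,I\le G(\zeta)\le\frac{(1+|\zeta|)^2}{1-\Re\zeta}\,I.
\]
Consequently, $\|d\Phi_{ib}\|\le C(1+|b|)$ on $S$ for all real $b$.
\end{lemma}

\begin{proof}
Write $d\Phi_\zeta(x)(Je_k)=\sum_lZ_{lk}(\zeta)E_l(\zeta)$. The complex coefficients $Z_{lk}$ are holomorphic by Cramer's rule. As the flow preserves $T$,
\[
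 \delta_{jk}=T\Bigl(E_j,\sum_lZ_{lk}E_l\Bigr)=\sum_lG_{jl}\Im Z_{lk}.
\]
Thus $G^{-1}=\Im Z$, and $y^{\mathsf T}G^{-1}y$ is a positive harmonic function for every $y\in\mathbb R^m\setminus\{0\}$. The map $\zeta\mapsto\zeta/(2-\zeta)$ identifies $H$ with the unit disc. Harnack's constant between $0$ and $\zeta$ is therefore
\[
 \frac{|2-\zeta|+|\zeta|}{|2-\zeta|-|\zeta|}
 =\frac{(|2-\zeta|+|\zeta|)^2}{4(1-\Re\zeta)}
 \le\frac{(1+|\zeta|)^2}{1-\Re\zeta}.
\]
This proves the bounds on $G$. Since $e_1$ may be any unit vector, $d\Phi_{ib}$ has norm at most $1+|b|$ on $\xi$ for the Levi metric. It also preserves $R$, and $S$ is compact.
\end{proof}

\begin{lemma}\label{lem:growth}
Suppose that $\{u<-1/2\}$ has a bounded holomorphic embedding in $\C^N$. Then, in the Euclidean norm,
\[
 |d\Phi_\zeta(x)v|\le C\,|1-\zeta|\,|v|\qquad(\Re\zeta\le0,\ v\in T_xS).
\]
In particular, $|R(\Phi_\zeta(x))|$ and $|E_j(\zeta)|$ are at most $C|1-\zeta|$.
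\end{lemma}

\begin{proof}
For $x,x'\in S$, the map
\[
 \zeta\longmapsto\frac{\Phi_\zeta(x')-\Phi_\zeta(x)}{1-\zeta}
\]
is bounded and holomorphic on $\{\Re\zeta\le0\}$. By Lemma~\ref{lem:harnack}, its norm on the imaginary axis is at most $C\operatorname{dist}_S(x,x')$. The maximum principle for bounded functions extends this bound to the half-plane. Now let $x'\to x$.
\end{proof}

\subsection{The Jacobian}

In this subsection and the next, we work in the setting of Theorem~\ref{thm:reg}. Since the sets $\{u<t\}\setminus\{0\}$ are connected, they shrink to $0$ as $t\to-\infty$. The germ of $u$ at $0$ is admissible by \eqref{eq:lambda}, and $\mu(S)=\tau(u)$. The function
\[
 D(\zeta)=\det\bigl(R(\Phi_\zeta(x)),E_1(\zeta),\dots,E_m(\zeta)\bigr)
\]
is holomorphic and has no zero in $H$. Evaluate \eqref{eq:lambda} on the real frame $X,R,E_1,JE_1,\dots,E_m,JE_m$. This gives $e^{-2\lambda}|D|^2=(n!/\pi)\det G$. By Lemma~\ref{lem:harnack},
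\begin{equation}\label{eq:Dlambda}
 \lambda(\Phi_\zeta(x))=\log|D(\zeta)|+O\bigl(\log(2+|\zeta|)\bigr)\qquad(\Re\zeta\le1/2).
\end{equation}

\begin{proposition}\label{prop:rate}
The rotation number $\rho$ exists, does not depend on the frame, and is continuous and nonnegative on $S$. For $\Re\zeta\le1/2$,
\begin{equation}\label{eq:rate}
 \log|D(\zeta)|=\rho(x)\Re\zeta+O\bigl(\log(2+|\zeta|)\bigr),
\end{equation}
and the same expansion holds for $\lambda(\Phi_\zeta(x))$.
\end{proposition}

\begin{proof}
The function $\lambda$ is bounded on the compact set $\{-1\le u\le-1/2\}$. By \eqref{eq:Dlambda},
\begin{equation}\label{eq:strip}
 \log|D(\zeta)|=O\bigl(\log(2+|\zeta|)\bigr)\qquad(0\le\Re\zeta\le1/2).
\end{equation}
By Lemma~\ref{lem:growth}, there is a constant $C_0$ such that the harmonic function
\[
 h(\zeta)=n\log|1-\zeta|+C_0-\log|D(\zeta)|
\]
is nonnegative on $\{\Re\zeta\le0\}$. Herglotz's theorem gives
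\[
 h(\zeta)=-r(x)\Re\zeta+\mathcal P[h](\zeta),\qquad r(x)\ge0,
\]
where $\mathcal P[h]$ is the Poisson integral of the boundary values of $h$. By \eqref{eq:strip}, these values are at most $C+C\log|1-\zeta|$. The latter function is nonnegative and harmonic on the half-plane, so it also dominates $\mathcal P[h]$.

This proves \eqref{eq:rate} with $r$ in place of $\rho$, and \eqref{eq:Dlambda} gives the corresponding expansion of $\lambda$. In particular, $r(x)$ is the uniform limit of $\lambda(\Phi_a(x))/a$ as $a\to-\infty$. Hence $r$ is continuous and independent of the frame.

To identify $r$, set $W(\zeta)=\log D(\zeta)-r(x)\zeta$. We have shown that $|\Re W|\le C\log(2+|\zeta|)$ for $\Re\zeta\le1/2$. The gradient estimate for harmonic functions on the disc of radius $(1-\Re\zeta)/2$ gives
\[
 |W'(\zeta)|\le\frac{C\log(2+|\zeta|)}{1-\Re\zeta}\qquad(\Re\zeta\le0).
\]
For $b>0$, integrate $W'$ along the polygonal path with vertices $0$, $-b$, $-b+ib$, $ib$. Taking imaginary parts, we obtain
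\[
 \theta(b)-\theta(0)=r(x)\,b+O\bigl(\log^2(2+b)\bigr).
\]
Thus $r=\rho$.
\end{proof}

\subsection{The singularity and its multiplier ideals}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
(i) The assertions about $\rho$ are contained in Proposition~\ref{prop:rate}. The flow carries $\mu$ to $\mu_t$, so
\[
 \mu_t(\lambda)=t\int_S\rho\,d\mu+O(\log|t|)\qquad(t\to-\infty).
\]
Since $T^n=0$ off the origin, \eqref{eq:entropy} yields $\kappa(u)=\int_S\rho\,d\mu$. Theorem~\ref{thm:curv} now applies.

(ii) The complex linear form $2\partial u$ vanishes on $\xi$ and takes the value $1$ on $X$. It is therefore $\det(\,\cdot\,,E_1,\dots,E_m)/\det(X,E_1,\dots,E_m)$. Hence, at the point $\Phi_a(x)$,
\begin{equation}\label{eq:grad}
 |du|\le C\,\frac{|E_1(a)|\cdots|E_m(a)|}{|D(a)|}.
\end{equation}
By Lemma~\ref{lem:growth} and \eqref{eq:rate}, the right side is at most $C(2+|a|)^Ce^{-\rho(x)a}$ for $a\le0$. If $A>\max\rho$, it follows that $e^{Au}$ has bounded gradient on $\{u\le-1\}\setminus\{0\}$. This function is continuous and vanishes at $0$. It is therefore locally Lipschitz, which also gives the upper bound for $u$.

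For the lower bound, take $k=nA+1$ and $f\in\J(ku)$. If $\varepsilon>0$ is small and $z\neq0$ is near $0$, then $u\le u(z)+1$ on the ball of center $z$ and radius $\varepsilon e^{Au(z)}$. The submean value inequality on this ball gives
\[
 |f(z)|^2\le C\,e^{-2nAu(z)}e^{2ku(z)}=C\,e^{2u(z)}.
\]
By Proposition~\ref{prop:facts}(d), we may take $f=z_j^N$ for some $N$ and every $j$. Thus $|z|^N\le Ce^u$.

(iii) Let $f\in\mathcal O_0$ and $c_f=\inf_x(v_x(f)+\rho(x))$. Choose $a_1\le-1$ such that $f$ is holomorphic near $\{u\le a_1-1\}$, and let $C_1$ bound $|f|$ on this set. By \eqref{eq:lambda},
\begin{equation}\label{eq:fubini}
 \int_{\{u<a_1-1\}}|f|^2e^{-2cu}dV
 =2ne^{2c}\int_Sd\mu(x)\int_{-\infty}^{a_1}|f(\Phi_a(x))|^2e^{2\lambda(\Phi_a(x))-2ca}\,da.
\end{equation}
Suppose that $c<c'<c_f$. Lemma~\ref{lem:PL}(a) gives $|f(\Phi_a(x))|\le C_1e^{(c'-\rho(x))(a-a_1)}$. By Proposition~\ref{prop:rate}, the integrand on the right of \eqref{eq:fubini} is at most $C|a|^Ce^{2(c'-c)a}$. Hence $f\in\J(cu)$.

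Conversely, suppose that $f\in\J(cu)$. By Proposition~\ref{prop:facts}(e), $f\in\J(c'u)$ for some $c'>c$. For $\mu$-almost every $x$, the inner integral in \eqref{eq:fubini}, with $c'$ in place of $c$, is finite. Proposition~\ref{prop:rate} and Lemma~\ref{lem:PL}(b) give
\[
 v_x(f)+\rho(x)\ge c'
\]
for these $x$, which form a dense subset of $S$. By Lemma~\ref{lem:PL}(a), the function $x\mapsto v_x(f)$ is upper semicontinuous. The inequality therefore holds on all of $S$, and $c_f>c$. The choice $f=1$ gives the log canonical threshold.
\end{proof}

\subsection{Abstract ends}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
The assertions about the Reeb flow follow from Lemma~\ref{lem:harnack}.

The function $u+e^{2u}\colon M\to(-\infty,1)$ is proper and strictly plurisubharmonic, so $M$ is a hyperconcave end. By the theorem of Marinescu--Dinh \cite[Theorem~1.2]{MD}, valid for all $n\ge2$, this end can be filled in. That is, $M$ is an open subset of a connected normal Stein space $\widehat M$ with isolated singularities, the set $P=\widehat M\setminus M$ is compact, and the sets $P\cup\{u<t\}$, $t<0$, form a basis of relatively compact neighborhoods of $P$. Put $u=-\infty$ on $P$. Then $e^u$ is continuous, and $u$ is plurisubharmonic on the regular part of $\widehat M$.

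In particular, $P$ has empty interior. It is the decreasing intersection of the closures of the connected sets $\{u\le t\}\cap M$, so it is nonempty and connected. We must show that it is a point.

Embed a neighborhood of $P\cup\{u\le-1/2\}$ in some $\C^N$, and set
\[
 D(\zeta)=R(\Phi_\zeta(x))\wedge E_1(\zeta)\wedge\dots\wedge E_m(\zeta)\in\Lambda^n\C^N.
\]
By Lemma~\ref{lem:growth}, for a suitable $C_0$ the subharmonic function
\[
 \psi(\zeta)=\log|D(\zeta)|-n\log|1-\zeta|-C_0
\]
is nonpositive on $\{\Re\zeta<0\}$. By compactness of $S$, we have $\psi(-1)\ge-C$.

Let $p\in P$ be a smooth point of $\widehat M$. Choose $n$ of the ambient coordinates which form a chart $w$ near $p$, and let $D_w$ be the corresponding component of $D$. Fix $r>0$ so small that $|D|\le C|D_w|$ whenever $|\Phi_\zeta(x)-p|<2r$.

Consider a point $\Phi_a(x)$ with $a\le-2$ and $|\Phi_a(x)-p|<r$. Since $\Phi$ is bounded, Cauchy's estimate gives $\delta\in(0,1/2)$, independent of $a$ and $x$, such that $|\Phi_\zeta(x)-p|<2r$ on the disc $\Delta=\{|\zeta-a|<\delta|a|\}$. Let $\Delta'$ be the concentric closed disc of half the radius, and write $\max_{\Delta'}\psi=-\Lambda$.

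The Green function $g(\zeta)=\log|(\zeta+a)/(\zeta-a)|$ of the half-plane is at most $\log(6/\delta)$ on $\partial\Delta'$, and $g(-1)\ge2/|a|$. By the maximum principle,
\[
 \psi\le-\frac{\Lambda\,g}{\log(6/\delta)}\qquad\text{outside }\Delta'.
\]
Evaluation at $-1$ gives $\Lambda\le C|a|$.

On $\Delta$, the function $\log|D_w|-n\log|1-\zeta|-C_0$ is harmonic and lies between $\psi-C$ and $\psi$. Harnack's inequality therefore yields $\log|D_w(a)|\ge-C|a|$. Now \eqref{eq:grad}, applied in the chart $w$, shows that $|du|\le e^{C|u|}$ near $p$ and off $P$.

Thus, for large $A$, the continuous function $e^{Au}$ has bounded gradient off its zero set near $p$. It is therefore Lipschitz there. Consequently, $P$ coincides near $p$ with the set where the Lelong number of $u$ is at least $1/A$. This set is analytic by Siu's theorem \cite[Chapter~III, \S8]{Dem}.

Hence $P$ is analytic in the regular part of $\widehat M$. A component of positive dimension would extend across the isolated singular points by the Remmert--Stein theorem. It would then be a compact analytic subset of positive dimension in a Stein space, which is impossible. So $P$ is countable, and being connected, it is a single point.
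\end{proof}

\subsection{Optimality}

Fix $w_1,\dots,w_n>0$, and define $u$ on the punctured unit ball by
\[
 \sum_{j=1}^n|z_j|^2e^{-2w_ju}=1.
\]
The holomorphic vector field $\sum w_jz_j\partial/\partial z_j$ takes the constant value $1/2$ on $u$, so it lies in the kernel of $\partial\bar\partial u$. The level sets are ellipsoids. Thus $u$ is a regular solution, with
\[
 \Phi_\zeta(z)=(e^{w_1\zeta}z_1,\dots,e^{w_n\zeta}z_n),\qquad \rho\equiv\sum_jw_j.
\]
Since $u=\max_jw_j^{-1}\log|z_j|+O(1)$, we have $\nu(u)=1/\max_jw_j$. By Theorem~\ref{thm:reg}(i),
\[
 \frac{\tau(u)}{\kappa(u)\,\nu(u)}=\frac{\max_jw_j}{\sum_jw_j},
\]
and this ratio can be arbitrarily close to $1$.

For the second constant, take $u=\log|z|$, so that $\tau(u)=1$ and $\kappa(u)=n$. Let $l>n$ be an integer and $l-1\le k<l$. Then $\J(ku)$ is the $(l-n)$-th power of the maximal ideal, and $\tau(u_k)=((l-n)/k)^n$. Letting $k\uparrow l$ and then $l\to\infty$, we find
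\[
 k\bigl(\tau(u)-\tau(u_k)\bigr)\longrightarrow n^2=n\,\kappa(u).
\]
This completes the proof of Theorem~\ref{thm:curv}.

\end{document}
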